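# Convergence of the Chebyshev-Filtered Subspace Iteration for the Kohn–Sham Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Chebyshev-filtered subspace iteration (CheFSI) replaces the diagonalization in each self-consistent field (SCF) step by one polynomial filter and one Rayleigh–Ritz projection. It has been a standard method of large-scale density functional theory since 2006 but, to our knowledge, has no convergence proof. We give a convergence theory for CheFSI with linear mixing, at zero and positive temperature. Under a uniform spectral gap, we prove global convergence for filters of any degree. The bound on the mixing parameter is explicit, does not involve the dimension, and is optimal up to an absolute constant. We then show that the linearized iteration converges if and only if two explicit symmetric operators are positive definite. As a consequence, a squared filter is linearly stable whenever exact diagonalization is, whereas the standard filter need not be. A suitably weakened filter reduces the asymptotic iteration count from the order of the dielectric condition number to the order of its square root.

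**Keywords.** Kohn–Sham equations, self-consistent field iteration, Chebyshev filtering, subspace iteration, nonlinear eigenvector problems

**MSC codes.** 65F15, 65H17, 65K10, 81V55

## 1. Introduction

The Kohn–Sham equations form an eigenvalue problem whose matrix depends on its own eigenvectors through the electronic density. They are usually solved by the SCF iteration, which alternates between diagonalizing the Hamiltonian and updating the density. For large systems the diagonalization dominates the cost. Zhou, Saad, Tiago and Chelikowsky [1, 2] proposed to drop it after the first step. Their method, CheFSI, multiplies the previous subspace once by a Chebyshev polynomial of the current Hamiltonian and performs a Galerkin projection on the result. They reported about as many SCF steps as with diagonalization, at roughly a tenth of the cost or less. Chebyshev filtering has since been adopted by several large-scale codes; see, e.g., [3, 4].

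The available theory treats the two components of this method separately. For the SCF iteration with exact eigenvectors, global convergence results under gap assumptions are given in [5, 6], and sharp local rates in [7, 8]. Filtered subspace iteration for a fixed matrix is classical, and inexact matrix products are covered in [9]. The closest work is that of Saad [10], who studied subspace iteration when the matrix is perturbed at every step. In CheFSI, however, the perturbations are generated by the iteration itself. An error in the subspace changes the density, hence the Hamiltonian, hence the next subspace. Whether this closed loop converges, and how it compares with exact diagonalization, has to our knowledge remained open.

In this paper we answer both questions for linear mixing with parameter $\alpha$. Let $g$ be the spectral gap, $L$ the Lipschitz constant of the Hamiltonian, and $\gamma<1$ the separation ratio of the filter. At zero temperature, and after an initial diagonalization, we prove global convergence for
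$$\alpha\le \frac{(1-\gamma)\,g}{16L},$$
and we show that $1/16$ cannot be replaced by $2$. Near a solution, we show that CheFSI is a heavy-ball method [11] whose momentum is set by the filter, and we determine its exact stability region.

The analysis uses several known ideas. The energy of the mixed density matrix serves as a Lyapunov function in the optimal damping algorithm [12], and the Łojasiewicz inequality was applied to SCF methods in [13]. Reducing a coupled iteration to a scalar characteristic equation is familiar from inexact Uzawa and one-shot methods [14, 15]. The main new ingredient in the global analysis is a gap-weighted subspace error. It contracts under the filter, bounds the Galerkin error in the energy, and is stable under changes of the Hamiltonian, with no loss depending on the width of the spectrum. We work with the discretized equations and do not treat Anderson, Pulay or Broyden mixing.

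Section 2 recalls the problem and the scheme. Section 3 proves global convergence, and Section 4 derives the local criterion and its consequences. Section 5 contains two examples that show the results to be sharp.

We write $\langle X,Y\rangle=\operatorname{Tr}(X^\top Y)$, $\|\cdot\|$ for the Frobenius norm, $\|\cdot\|_2$ for the spectral norm, and $\operatorname{spr}$ for the spectral radius. Eigenvalues $\lambda_i$ are listed in increasing order.

## 2. The Chebyshev-filtered subspace iteration

### 2.1. The discrete Kohn–Sham problem

Let $\mathbb S$ be the space of real symmetric $N_b\times N_b$ matrices. We fix the number of electrons $N$, the number of computed states $s$ with $N\le s<N_b$, and a temperature $T\ge0$. If $T>0$, we require $s>N$. Define
$$\mathcal C=\{D\in\mathbb S:\ 0\preceq D\preceq I,\ \operatorname{Tr}D=N\},\qquad \mathcal M=\{P\in\mathcal C:\ \operatorname{rank}P\le s\}.$$
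The set $\mathcal C$ is the convex hull of the orthogonal projectors of rank $N$. The energy, the Hamiltonian and the entropy term are
$$E(D)=\langle h,D\rangle+F(\mathcal AD),\qquad H(\rho)=h+\mathcal A^*\nabla F(\rho),$$
$$S(P)=T\operatorname{Tr}\big(P\log P+(I-P)\log(I-P)\big).$$
Here $h\in\mathbb S$, and the linear map $\mathcal A:\mathbb S\to\mathbb R^q$ extracts the density. For Kohn–Sham models on a grid $\mathcal A=\operatorname{diag}$, and for Hartree–Fock $\mathcal A$ is the identity. In the reduced Hartree–Fock model $F$ is convex.

Put $\Phi(H,P)=\langle H,P\rangle+S(P)$. For an $s$-dimensional subspace $V$, the Rayleigh–Ritz step returns a minimizer of $\Phi(H,\cdot)$ among the elements of $\mathcal M$ with range in $V$. In terms of the ordered Ritz pairs $(\varepsilon_i,u_i)$, it is
$$\operatorname{RR}(H,V)=\sum_{i\le s}f_iu_iu_i^\top .$$
If $T=0$, then $f_i=1$ for $i\le N$ and $f_i=0$ otherwise. If $T>0$, the $f_i$ are the Fermi–Dirac occupations of the $\varepsilon_i$, normalized to have sum $N$. Thus $f_i>0$ exactly for $i\le k$, where
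$$k=N\ \text{ if }T=0,\qquad k=s\ \text{ if }T>0 .$$
We call $\lambda_{k+1}(H)-\lambda_k(H)$ the *gap* of $H$.

We write $P(H)$ for $\operatorname{RR}(H,V)$ when $V$ is spanned by the lowest $s$ eigenvectors. By the trace inequality $\langle H,P\rangle\ge\sum_i\lambda_i(H)\lambda_{N_b+1-i}(P)$, the matrix $P(H)$ minimizes $\Phi(H,\cdot)$ over $\mathcal M$. The minimal value $\Phi_0(H)$ is concave in $H$. Where the gap is positive, $P(H)$ is smooth and equals $\nabla\Phi_0(H)$.

A matrix $P$ is *self-consistent* if $P=P(H(\mathcal AP))$. The *exact SCF iteration* with mixing matrix $B$ is
$$\rho_{n+1}=\rho_n+B\big(\mathcal AP(H(\rho_n))-\rho_n\big).$$

We need the derivative of the Rayleigh–Ritz step. Given an orthonormal eigenbasis $(\varphi_i)$ of $H$, let $V(Z)$ be the range of $\binom{I}{Z}$ in that basis. We index the entries $Z_{ji}$ by $i\le s<j$ and put $\Sigma_{ji}=\varphi_j\varphi_i^\top+\varphi_i\varphi_j^\top$.

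**Lemma 2.1 (Linear response).** *Let $H$ have a positive gap. Then $\operatorname{RR}(H+X,V(Z))$ is smooth near $(X,Z)=0$, with derivative*
$$-\chi X_{11}+\sum_{i\le s<j}f_iZ_{ji}\,\Sigma_{ji}.$$
*Here $X_{11}$ is the leading $s\times s$ block of $X$, and $\chi$ is a symmetric positive semidefinite operator on such blocks. If $T>0$, its norm is at most $1/(4T)$.*

*Proof.* The matrix $U=\binom IZ(I+Z^\top Z)^{-1/2}$ has orthonormal columns. The Ritz matrix $U^\top(H+X)U$ equals $\operatorname{diag}(\lambda_1,\dots,\lambda_s)+X_{11}$ up to second-order terms. The output is $U\psi U^\top$, where $\psi$ solves the $s\times s$ minimization problem.

As a function of the Ritz matrix, $\psi$ is locally smooth and is the gradient of a concave function. Its derivative is therefore of the form $-\chi$, with $\chi$ symmetric positive semidefinite, and the product rule gives the formula. If $T>0$, then $S$ is $4T$-strongly convex, so $\psi$ is $1/(4T)$-Lipschitz. ∎

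### 2.2. The CheFSI scheme

> **Algorithm 1 (CheFSI).**
> **Input:** a density $\rho_0$, an $s$-dimensional subspace $V_0$, and a mixing matrix $B$.
>
> For $n=0,1,\dots$, set $H_n=H(\rho_n)$ and perform the following steps.
> 1. *Filter:* choose a polynomial $p_n$ and set $V_{n+1}=p_n(H_n)V_n$. If the dimension drops, complete it arbitrarily.
> 2. *Galerkin step:* set $P_{n+1}=\operatorname{RR}(H_n,V_{n+1})$.
> 3. *Mixing:* set $\rho_{n+1}=\rho_n+B(\mathcal AP_{n+1}-\rho_n)$.

The *standard filter* [1, 2] is
$$p_n(\lambda)=C_m\Big(\frac{a_n+b_n-2\lambda}{b_n-a_n}\Big),\tag{2.1}$$
where $C_m$ is the Chebyshev polynomial of degree $m$. The number $a_n$ is the largest Ritz value of $H_{n-1}$ on $V_n$, with $H_{-1}=H_0$, and $b_n>a_n$ is an upper bound for the spectrum of $H_n$.

We say that a polynomial $p$ *separates $H$ with ratio $\gamma<1$* if
$$\min_{i\le k}|p(\lambda_i)|>0\qquad\text{and}\qquad\max_{j>k}|p(\lambda_j)|\le\gamma\min_{i\le k}|p(\lambda_i)| .$$

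**Lemma 2.2.** *Let $H$ have gap at least $g>0$. Suppose that $\lambda_k+g/2\le a<b$ and $\lambda_{N_b}\le b\le\lambda_1+\Delta$. Then the filter (2.1) on $[a,b]$ separates $H$ with ratio $\gamma=(1+g/(2\Delta))^{-m}$.*

*Proof.* Let $x(\lambda)$ be the argument of $C_m$ in (2.1), and let $c=\lambda_k+g/2$, so that $x(c)\ge1$. Then $|p(\lambda_j)|\le C_m(x(c))$ for $j>k$, and $p(\lambda_i)\ge C_m(x(\lambda_k))$ for $i\le k$. The zeros of $C_m$ are symmetric and lie in $(-1,1)$, so $C_m(x)/x^m$ is nondecreasing for $x\ge1$. Finally,
$$\frac{x(\lambda_k)}{x(c)}=1+\frac{g}{a+b-2c}\ge1+\frac g{2\Delta}.\qquad∎$$

## 3. Global convergence of the CheFSI scheme

In this section $B=\alpha I$ with $0<\alpha\le1$. We make the following assumptions.

- **(a)** *Lipschitz Hamiltonian:* $F$ is $C^1$ near $\mathcal A\mathcal C$, and $D\mapsto H(\mathcal AD)$ is $L$-Lipschitz on $\mathcal C$, both in the Frobenius norm and in the spectral norm.
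- **(b)** *Uniform gap:* every $H_n$ has gap at least $g>0$.
- **(c)** *Separation:* every $p_n$ separates $H_n$ with ratio $\gamma<1$.
- **(d)** *Initial data:* $\rho_0=\mathcal AD_0$ with $D_0\in\mathcal C$. Moreover, $V_0$ contains a $k$-dimensional subspace $W_0$ whose largest principal angle $\theta_0$ with the lowest $k$-dimensional eigenspace of $H_0$ is less than $\pi/2$.

Assumption (b) is the uniform well-posedness condition used for the exact iteration in [5]. Neither $\rho_0$ nor $V_0$ has to be close to a solution. We set
$$\tau=\max(1,\tan\theta_0),\qquad \hat g=\begin{cases}g,&T=0,\\ \min(g/4,\,4T),&T>0.\end{cases}$$
For the analysis we also introduce $D_{n+1}=(1-\alpha)D_n+\alpha P_{n+1}$, so that $\rho_n=\mathcal AD_n$.

We begin with a quadratic growth estimate, which is well known for $T=0$.

**Lemma 3.1.** *If $H$ has gap at least $g$, then*
$$\Phi(H,P)-\Phi_0(H)\ge\tfrac{\hat g}2\|P-P(H)\|^2\qquad\text{for all }P\in\mathcal M .$$

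*Proof.* Let $T=0$. In the eigenbasis of $H$, put $t=\sum_{i\le N}(1-P_{ii})=\sum_{j>N}P_{jj}$. Then $\langle H,P-P(H)\rangle\ge gt$. Since $\operatorname{Tr}P^2\le N$, we also have $\|P-P(H)\|^2\le2t$.

Let $T>0$ and put $Y=P-P(H)$, so that $\|Y\|_2\le1$. On the segment from $H$ to $H-\hat gY$, the gap is at least $g/2$. Under a perturbation $X$, the lowest $s$-dimensional eigenspace is $V(Z)$ with $Z_{ji}=-X_{ji}/(\lambda_j-\lambda_i)$ to first order. By Lemma 2.1, the derivative of $P(\cdot)=\nabla\Phi_0$ on the segment therefore has norm at most $\max(1/(4T),2/g)\le1/\hat g$. Hence
$$\Phi(H,P)-\hat g\langle Y,P\rangle\ \ge\ \Phi_0(H-\hat gY)\ \ge\ \Phi_0(H)-\hat g\langle Y,P(H)\rangle-\tfrac{\hat g}2\|Y\|^2 ,$$
and the claim follows by rearranging. ∎

Next we define the subspace error. Let $H$ have a positive gap. Let $W$ be the range of $\binom{I_k}{Z}$ in the eigenbasis of $H$, where $Z$ now has $k$ columns. We put
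$$\mathfrak t(H,W)=\|Z\|_2,\qquad e(H,W)^2=\sum_{i\le k<j}(\lambda_j-\lambda_i)Z_{ji}^2 .$$
The first quantity is the tangent of the largest principal angle between $W$ and the lowest $k$-dimensional eigenspace.

**Lemma 3.2 (Filter and Galerkin step).**

1. *If $p$ separates $H$ with ratio $\gamma$, then $W'=p(H)W$ has dimension $k$ and satisfies $\mathfrak t(H,W')\le\gamma\,\mathfrak t(H,W)$ and $e(H,W')\le\gamma\, e(H,W)$.*
2. *If $V\supset W$, then $\Phi(H,\operatorname{RR}(H,V))-\Phi_0(H)\le e(H,W)^2$.*

*Proof.* The subspace $W'$ corresponds to $Z'_{ji}=p(\lambda_j)Z_{ji}/p(\lambda_i)$, which gives the first statement.

For the second, we compare the Galerkin solution with a competitor supported in $W$. After a shift, $H=\operatorname{diag}(-\Lambda_-,\Lambda_+)$ with diagonal $\Lambda_\pm\succeq0$. Then
$$e^2=\operatorname{Tr}(\Lambda_-Z^\top Z)+\operatorname{Tr}(Z^\top\Lambda_+Z).$$
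Let $Q=(I+Z^\top Z)^{-1/2}$ and $U=\binom IZQ$, and let $f$ be the diagonal matrix of the $k$ nonzero occupations of $P(H)$. The matrix $UfU^\top$ is admissible in the Rayleigh–Ritz step and has the same entropy as $P(H)$. Moreover,
$$\langle H,UfU^\top-P(H)\rangle=\operatorname{Tr}\big(f(\Lambda_--Q\Lambda_-Q)\big)+\operatorname{Tr}(QfQ\,Z^\top\Lambda_+Z).$$
Since $0\preceq QfQ\preceq I$, the second term is at most $\operatorname{Tr}(Z^\top\Lambda_+Z)$. For the first term we use
$$\Lambda_--Q\Lambda_-Q\preceq\Lambda_-(I-Q)+(I-Q)\Lambda_-,\qquad 0\preceq f\Lambda_-\preceq\Lambda_-,\qquad 0\preceq2(I-Q)\preceq Z^\top Z.$$
These bound it by $2\operatorname{Tr}(f\Lambda_-(I-Q))\le\operatorname{Tr}(\Lambda_-Z^\top Z)$. ∎

It remains to control the change of the error when the Hamiltonian is updated.

**Lemma 3.3 (Change of the Hamiltonian).** *Let $H$ have gap at least $g$, and let $\|X\|_2\le\nu g$ with $\nu\le1/4$. Suppose that $\tau\ge1$ and $\mathfrak t(H,W)+4\nu\tau^2<\tau$. Then*
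$$\mathfrak t(H+X,W)\le\tau,\qquad e(H+X,W)\le\exp(4\nu\tau)\Big(e(H,W)+\frac{\|X\|}{\sqrt g}\Big).$$

*Proof.* For $t\in[0,1]$, the matrix $H+tX$ has gap at least $g/2$. Let $U_-(t)$ and $U_+(t)$ be orthonormal bases of its lowest $k$-dimensional eigenspace and of the orthogonal complement. We choose them by Kato's parallel transport [16, Section II.4], so that
$$\dot U_-=U_+G,\qquad\dot U_+=-U_-G^\top$$
for some matrix $G(t)$. Write
$$H_\pm=U_\pm^\top(H+tX)U_\pm,\qquad X_{\pm\pm}=U_\pm^\top XU_\pm,\qquad X_{+-}=U_+^\top XU_-,\qquad \mathcal LZ=H_+Z-ZH_- .$$
The operator $\mathcal L$ is symmetric, and $\mathcal L\succeq g/2$. Differentiating the blocks of $H+tX$ gives $\dot H_\pm=X_{\pm\pm}$ and $\mathcal LG=-X_{+-}$. Thus
$$G=-\int_0^\infty \exp(-uH_+)\,X_{+-}\exp(uH_-)\,du,\qquad\|G\|_2\le2\nu .$$

Let $Y$ be a fixed basis of $W$. In the moving frame, $W$ is represented by $Z=U_+^\top Y(U_-^\top Y)^{-1}$, which solves
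$$\dot Z=-G-ZG^\top Z .$$
As long as $\|Z\|_2\le\tau$, we have $\|\dot Z\|_2\le2\nu(1+\tau^2)\le4\nu\tau^2$. By hypothesis, $\|Z\|_2$ therefore stays below $\tau$ on $[0,1]$.

Now $e^2=\langle Z,\mathcal LZ\rangle$, so
$$\frac{d}{dt}e^2=\langle Z,X_{++}Z-ZX_{--}\rangle+2\langle Z,X_{+-}\rangle-2\langle\mathcal LZ,ZG^\top Z\rangle .$$
We have $\|Z\|^2\le2e^2/g$ and $\|X_{+-}\|\le\|X\|/\sqrt2$. The first two terms are thus bounded by $4\nu e^2$ and $2e\|X\|/\sqrt g$. For the last term, we shift $H_\pm$ by a common scalar so that $H_-\preceq0\preceq H_+$. Then
$$|\langle\mathcal LZ,ZG^\top Z\rangle|\le\|H_+^{1/2}Z\|^2\,\|G^\top Z\|_2+\|Z(-H_-)^{1/2}\|^2\,\|ZG^\top\|_2\le2\nu\tau e^2 .$$
Altogether $\frac d{dt}e^2\le8\nu\tau e^2+2e\|X\|/\sqrt g$, and Gronwall's inequality concludes the proof. ∎

We can now prove the first main result.

**Theorem 3.4 (Global convergence).** *Assume (a)–(d) and*
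$$\alpha\le\frac{(1-\gamma)\,\hat g}{16\,L\,\tau}.\tag{3.1}$$

1. *We have $\sum_n\|P_{n+1}-D_n\|^2<\infty$, and every accumulation point of $(D_n)$ is self-consistent.*
2. *If $F$ is convex, then $E+S$ has a unique minimizer $P_*$ on $\mathcal M$, and*
$$\|D_n-P_*\|^2\le C\Big(1-\tfrac34\min\big(\alpha,\tfrac{1-\gamma}4\big)\Big)^n .$$
3. *If $F$ is real analytic near $\mathcal AP_*$ for some accumulation point $P_*$, then $D_n\to P_*$.*

*Proof.* Put $\delta=1-\gamma$ and $\nu=\alpha L/\hat g$, so that $\nu\le\nu\tau\le\delta/16$.

*Step 1: the two error quantities.* Define $\sigma_0=0$ and $\sigma_{n+1}=(1-\alpha)\sigma_n+\alpha S(P_{n+1})$. Since $S$ vanishes on projectors, every pair $(D_n,\sigma_n)$ lies in the compact set
$$\mathcal K=\operatorname{conv}\{(P,S(P)):P\in\mathcal M\}.$$
By convexity of the squared norm, Lemma 3.1 extends to
$$\langle H,D\rangle+\sigma-\Phi_0(H)\ge\tfrac{\hat g}2\|D-P(H)\|^2\qquad\text{for all }(D,\sigma)\in\mathcal K.\tag{3.2}$$
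Let $W_{n+1}=p_n(H_n)W_n$, which is contained in $V_{n+1}$, and put
$$d_n=\big(\langle H_n,D_n\rangle+\sigma_n-\Phi_0(H_n)\big)^{1/2},\qquad e_n=e(H_n,W_n).$$

The matrix $X_n=H_{n+1}-H_n$ satisfies $\|X_n\|_2\le\alpha L\le\nu g$. Since $\gamma\tau+4\nu\tau^2<\tau$, Lemmas 3.2 and 3.3 show by induction that $\mathfrak t(H_n,W_n)\le\tau$ for all $n$. In particular, $e_n$ is well defined. Lemma 3.2 and (3.2) give
$$\Phi(H_n,P_{n+1})-\Phi_0(H_n)\le e_n^2,\qquad\|P_{n+1}-D_n\|\le\sqrt{2/\hat g}\,(d_n+e_n).\tag{3.3}$$

*Step 2: the subspace error.* By (a) and (3.3), we have $\|X_n\|/\sqrt g\le\sqrt2\,\nu(d_n+e_n)$. Moreover, $\exp(4\nu\tau)\le\exp(\delta/4)\le1+0.3\delta$. Lemmas 3.2 and 3.3 then yield
$$e_{n+1}\le(1+0.3\delta)(1-\delta)e_n+2\nu(d_n+e_n)\le(1-\delta/2)e_n+2\nu d_n .$$
By convexity of the square,
$$e_{n+1}^2\le(1-\delta/2)e_n^2+\frac{8\nu^2}{\delta}d_n^2.\tag{3.4}$$

*Step 3: a Lyapunov function.* The gradient of $E$ at $D_n$ is $H_n$. Hence (a) and (3.3) imply
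$$E(D_{n+1})+\sigma_{n+1}\le E(D_n)+\sigma_n+\alpha(e_n^2-d_n^2)+\alpha\nu(d_n+e_n)^2 .$$
We add $4\alpha/\delta$ times (3.4). For
$$\mathcal E_n=E(D_n)+\sigma_n+\frac{4\alpha}{\delta}e_n^2$$
this gives
$$\mathcal E_{n+1}-\mathcal E_n\le-\alpha(1-2\nu)e_n^2-\alpha\Big(1-2\nu-\frac{32\nu^2}{\delta^2}\Big)d_n^2\le-\frac{3\alpha}4(d_n^2+e_n^2).\tag{3.5}$$

Since $\mathcal E_n$ is bounded below, $\sum_n(d_n^2+e_n^2)<\infty$. By (3.3), the series in the first statement converges. By (3.2), $D_n-P(H_n)\to0$. If a subsequence of $(D_n)$ tends to $P_*$, then $H_*=H(\mathcal AP_*)$ has gap at least $g$, and continuity gives $P_*=P(H_*)$. This proves the first statement.

The definition of $d_n$ also shows that $\sigma_n-S(P(H_n))\to0$. Therefore $\mathcal E_n$ decreases to $\mathcal E_*=E(P_*)+S(P_*)$. We write $u_n=\mathcal E_n-\mathcal E_*\ge0$.

*Step 4: convex energies.* Convexity and (3.2) give, for every $(D,\sigma)\in\mathcal K$,
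$$E(D)+\sigma-\mathcal E_*\ge\langle H_*,D\rangle+\sigma-\Phi_0(H_*)\ge\tfrac{\hat g}2\|D-P_*\|^2 .$$
Thus $P_*$ is the unique minimizer, and $\|D_n-P_*\|^2\le2u_n/\hat g$. Convexity at $D_n$ gives $E(D_n)+\sigma_n-\mathcal E_*\le d_n^2$, whence
$$u_n\le\max(1,4\alpha/\delta)\,(d_n^2+e_n^2).$$
Together with (3.5), this proves the second statement with $C=2u_0/\hat g$.

*Step 5: analytic energies.* If $T=0$, let $\mathcal N$ be the manifold of projectors of rank $N$. If $T>0$, let $\mathcal N$ consist of the $P\in\mathcal M$ of rank $s$ with $\|P\|_2<1$. In both cases $\mathcal N$ is an analytic manifold, and $E+S$ is analytic on it near $P_*$. By the Łojasiewicz gradient inequality [17], there is $\vartheta\in(0,1/2]$ such that
$$|(E+S)(P)-\mathcal E_*|^{1-\vartheta}\le C\|\operatorname{grad}_{\mathcal N}(E+S)(P)\|$$
for $P\in\mathcal N$ near $P_*$.

We apply this inequality to $\bar P_n=P(H_n)$. This matrix is a critical point of $\Phi(H_n,\cdot)$ on $\mathcal N$. The gradient above is therefore the tangential part of $H(\mathcal A\bar P_n)-H_n$, which is $O(d_n)$ by (a) and (3.2). Furthermore,
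$$E(D_n)+\sigma_n-(E+S)(\bar P_n)\le d_n^2+\tfrac L2\|D_n-\bar P_n\|^2=O(d_n^2).$$
Put $w_n=(d_n^2+e_n^2)^{1/2}$. Whenever $D_n$ lies in a fixed small ball around $P_*$, we obtain $u_n^{1-\vartheta}\le C'w_n$. Concavity of $u\mapsto u^\vartheta$, (3.5) and (3.3) then give
$$u_n^\vartheta-u_{n+1}^\vartheta\ge c\,w_n\ge c'\|D_{n+1}-D_n\|$$
with $c,c'>0$. This inequality is trivial if $u_n=0$, because (3.5) then forces $w_n=0$.

Choose an index for which both $\|D_n-P_*\|$ and $u_n$ are sufficiently small. Summing from that index shows that the sequence stays in the ball and has finite length. It therefore converges to $P_*$. ∎

For the standard filter, assumption (c) holds automatically.

**Corollary 3.5 (Standard CheFSI).** *Let $T=0$ and $s>N$, and assume (a) and (b). Let $\rho_0\in\mathcal A\mathcal C$, and let $V_0$ be spanned by the lowest $s$ eigenvectors of $H_0$. Use the standard filter of any degree $m\ge1$, with $b_n\le\lambda_1(H_n)+\Delta$. Then the conclusions of Theorem 3.4 hold with $\gamma=(1+g/(2\Delta))^{-m}$ whenever $\alpha\le(1-\gamma)g/(16L)$.*

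*Proof.* Here $\tau=1$ and $\alpha L\le g/2$. By interlacing and Weyl's inequality,
$$a_n\ge\lambda_s(H_{n-1})\ge\lambda_{N+1}(H_n)-\alpha L\ge\lambda_N(H_n)+g/2 .$$
Lemma 2.2 now gives (c). ∎

**Remark 3.6.** Corollary 3.5 needs no gap between $\lambda_s$ and $\lambda_{s+1}$. In its setting $\mathcal E_0=E(D_0)$, so (3.5) and induction show that the gap need only be assumed on the sublevel set $\{D\in\mathcal C:E(D)\le E(D_0)\}$. If $k=s$, as is the case at positive temperature, the same argument gives (c) once $g$ is added to the Ritz value that defines $a_n$.

## 4. A sharp local convergence criterion

Let $P_*$ be self-consistent and $\rho_*=\mathcal AP_*$. Let $(\lambda_i,\varphi_i)$ be the eigenpairs of $H_*=H(\rho_*)$, and let $V_*=\operatorname{span}(\varphi_1,\dots,\varphi_s)$. We replace (a)–(d) by the following local assumptions.

- **(e)** *Regularity:* $H_*$ has a positive gap, and $F$ is $C^2$ near $\rho_*$. Its Hessian at $\rho_*$ is denoted by $F''$.
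- **(f)** *Filter:* the $p_n$ have bounded degree, and their coefficients are given by a continuous function of $(\rho_{n-1},\rho_n,V_n)$, with $\rho_{-1}=\rho_0$. The filter $p$ at the fixed point satisfies $|p(\lambda_j)|<|p(\lambda_i)|$ for $i\le s<j$.
- **(g)** *Mixing:* either $B=\alpha I$ with $0<\alpha\le1$, or $F''\succeq0$ and $B$ is a symmetric matrix that commutes with $F''$ and satisfies $0\prec B\preceq I$.

Consider the standard filter with a fixed $b>\lambda_{N_b}$, and suppose that $\lambda_s<\lambda_{s+1}$. Then (f) holds unless some $\lambda_j$ coincides with one of the $m-1$ interior extremal points of $p$. The second alternative in (g) covers Kerker mixing [18] for the periodic reduced Hartree–Fock model.

With $\chi$ from Lemma 2.1, we define
$$\mathcal T=\operatorname{ran}\chi\ \oplus\ \operatorname{span}\{\Sigma_{ji}:\ i\le k,\ j>s\}.$$
On the first summand we set $\Omega=\chi^{-1}$ and $\Gamma=0$. On the second we set
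$$\Omega\Sigma_{ji}=\frac{\lambda_j-\lambda_i}{f_i}\Sigma_{ji},\qquad\Gamma\Sigma_{ji}=\gamma_{ji}\Sigma_{ji},\qquad\gamma_{ji}=\frac{p(\lambda_j)}{p(\lambda_i)} .$$
The operators $\Omega$ and $\Gamma$ are symmetric and commute, with $\Omega\succ0$ and $-I\prec\Gamma\prec I$. Let $A$ be the restriction of $\mathcal A$ to $\mathcal T$, and put
$$K=A^*F''A,\qquad M=\Omega(I-\Gamma)^{-1}\succ0 .$$
At zero temperature, $\Omega+K$ is the Hessian of the energy on the manifold of projectors [7].

**Lemma 4.1 (Linearization).** *Assume (e) and (f). Let $J$ be the linear map $(\eta,y)\mapsto(\eta',y')$ on $\mathbb R^q\times\mathcal T$ given by*
$$y'=\Gamma y-M^{-1}A^*F''\eta,\qquad\eta'=(I-B)\eta+BAy'.\tag{4.1}$$
*If $\operatorname{spr}J<1$, then $(\rho_*,V_*)$ is asymptotically stable, and nearby iterates satisfy $\limsup_n\|\rho_n-\rho_*\|^{1/n}\le\operatorname{spr}J$. If $\operatorname{spr}J>1$, then $(\rho_*,V_*)$ is unstable.*

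*Proof.* Write $\rho_n=\rho_*+\eta$ and $V_n=V(Z)$. For every polynomial near $p$, one step of Algorithm 1 is a $C^1$ map of $(\eta,Z)$ that fixes $0$. Its derivative depends continuously on $\eta$, $Z$ and the polynomial.

Let $X=\mathcal A^*F''\eta$. For $i\le s<j$, the $(j,i)$ entry of $p(H_*+X)$ is $X_{ji}\,(p(\lambda_j)-p(\lambda_i))/(\lambda_j-\lambda_i)$ to first order. The linearized filter step is therefore
$$Z'_{ji}=\gamma_{ji}Z_{ji}-(1-\gamma_{ji})\frac{X_{ji}}{\lambda_j-\lambda_i}.$$
Put $y=\sum_{i\le k,\,j>s}f_iZ_{ji}\Sigma_{ji}$. By Lemma 2.1, the first-order change of $P_{n+1}$ is the vector $y'$ in (4.1), and the mixing step gives $\eta'$.

The map $J$ does not depend on the component of $y$ in $\operatorname{ran}\chi$. The columns of $Z$ with $i>k$ do not enter (4.1), and they contribute the eigenvalues $\gamma_{ji}\in(-1,1)$. Thus $x_n=(\eta_n,Z_n)$ satisfies $x_{n+1}=\tilde Jx_n+r_n$, where the nonzero eigenvalues of $\tilde J$ are those of $J$ together with the nonzero ones among these $\gamma_{ji}$. The ratio $\|r_n\|/\|x_n\|$ is arbitrarily small when $x_{n-1}$ and $x_n$ are small.

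Stability and instability now follow by the usual first-approximation argument. If $\operatorname{spr}\tilde J<1$, the step contracts in an adapted norm. If $\operatorname{spr}\tilde J>1$, it preserves and expands a cone around the dominant invariant subspace.

For the rate, suppose that $\eta$ and the first $k$ columns of $Z$ vanish. Then $V_n$ and $V_{n+1}$ contain $\varphi_1,\dots,\varphi_k$, and $P_{n+1}=P_*$. Hence the remainder in the components $(\eta,y)$ is $o(\|\eta\|+\|y\|)$, and these components decay at any rate larger than $\operatorname{spr}J$. ∎

**Theorem 4.2 (Local criterion).** *Assume (e)–(g). Then $\operatorname{spr}J<1$ if and only if both operators*
$$R_+=\Omega+K,\qquad R_-=\Omega(I+\Gamma)(I-\Gamma)^{-1}-A^*F''B(2I-B)^{-1}A$$
*are positive definite. In that case CheFSI converges locally and linearly. If either operator has a negative eigenvalue, the solution is unstable.*

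*Proof.* Let $z\ne0$ lie outside the spectrum of $I-B$, which is contained in $[0,1)$. Eliminating $\eta$ from (4.1) shows that $z$ is an eigenvalue of $J$ if and only if
$$R(z)=M(I-z^{-1}\Gamma)+A^*F''B\big((z-1)I+B\big)^{-1}A$$
is singular. For real $z$ this operator is symmetric. We have $R(\pm1)=R_\pm$, and $R(z)\to M\succ0$ as $z\to\pm\infty$. If $R_\pm$ is singular, then $\pm1$ is an eigenvalue of $J$. If $R_\pm$ has a negative eigenvalue, then $R(z)$ is singular for some real $z$ with $|z|>1$. This proves necessity and, by Lemma 4.1, instability.

Conversely, let $R_\pm\succ0$, and suppose that $R(z)y=0$ with $|z|\ge1$ and $y^*My=1$. Let $B=\sum_l(1-r_l)\Pi_l$ be the spectral decomposition of $B$. Then $z$ is a zero of
$$\phi(\zeta)=y^*R(\zeta)y=1-\frac{\bar\gamma}\zeta+\sum_l\frac{w_l}{\zeta-r_l},\tag{4.2}$$
where
$$\bar\gamma=y^*M\Gamma y\in(-1,1),\qquad w_l=(1-r_l)(Ay)^*F''\Pi_lAy .$$
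We have $\phi(\pm1)>0$. By (g), the real numbers $w_l$ are either all nonnegative or all nonpositive. We distinguish three cases.

*Case 1: $z$ is not real.* The imaginary part of $\phi(z)=0$ gives $\sum_lw_l|z-r_l|^{-2}=\bar\gamma|z|^{-2}$. Inserting this in the real part, we obtain the contradiction
$$1=\sum_l\frac{r_lw_l}{|z-r_l|^2}\le\sum_l\frac{|w_l|}{|z-r_l|^2}=\frac{|\bar\gamma|}{|z|^2}<1 .$$

*Case 2: $z=t\ge1$.* Here $t\phi(t)=t-\bar\gamma+\sum_lw_l\,t/(t-r_l)$. If the $w_l$ are nonnegative, this is positive. Otherwise it is increasing in $t$ and positive at $t=1$.

*Case 3: $z=-t\le-1$.* Here $t\phi(-t)=t+\bar\gamma-\sum_lw_l\,t/(t+r_l)$. If the $w_l$ are nonpositive, this is positive. Otherwise we use
$$\frac t{t+r_l}\le\frac{t+1}{2(1+r_l)},$$
which is equivalent to $(t-1)(t-r_l)\ge0$. Together with $\phi(-1)>0$, it gives
$$\sum_l\frac{w_lt}{t+r_l}<\frac{t+1}2(1+\bar\gamma)\le t+\bar\gamma .$$

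In every case $\phi(z)\ne0$, which is a contradiction. Hence $\operatorname{spr}J<1$, and Lemma 4.1 applies. ∎

**Remark 4.3.** The implementation in [2] mixes the potential $v$ in $H=h+\mathcal A^*v$ instead of the density. The same elimination leads to the same operator $R(z)$, so Theorem 4.2 is unchanged. For quadratic $F$ and $B=\alpha I$, the two iterations coincide under $v=\nabla F(\rho)$, and Section 3 applies as well.

We now compare CheFSI with the exact iteration. Let $B=\alpha I$ and $\Omega+K\succ0$. For $\eta_n=Ax_n$ and $x_{n+1}=(1-\alpha)x_n+\alpha y_{n+1}$, the recursion (4.1) becomes
$$x_{n+1}=x_n-\alpha M^{-1}(\Omega+K)x_n+(1-\alpha)\Gamma(x_n-x_{n-1}).$$
This is a preconditioned heavy-ball iteration with momentum $(1-\alpha)\Gamma$. The exact iteration is the case $\Gamma=0$.

Let $[\mu_-,\mu_+]$ be the smallest interval containing $1$ and the eigenvalues of $I+\Omega^{-1}K$. The exact iteration has the Jacobian $I-\alpha(I+A\Omega^{-1}A^*F'')$ and is linearly stable precisely for $\alpha<2/\mu_+$. If $\mathcal A=\operatorname{diag}$, then $A$ is not surjective, because the elements of $\mathcal T$ have zero trace. In that case the rate of the exact iteration equals $\max|1-\alpha\mu_\pm|$. The ratio $\mu_+/\mu_-$ is the dielectric condition number.

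**Corollary 4.4 (Comparison with exact diagonalization).** *Assume (e) and (f), and let $B=\alpha I$ with $0<\alpha\le1$ and $\Omega+K\succ0$.*

1. *We have $\operatorname{spr}J<1$ if and only if*
$$\alpha<\alpha_*=\frac2{1+\kappa},\qquad\kappa=\max\Big(0,\ \lambda_{\max}\big(\Omega^{-1}(I-\Gamma)(I+\Gamma)^{-1}K\big)\Big).$$
2. *If $\Gamma\succeq0$, in particular if the filter is applied twice, then $\alpha_*\ge2/\mu_+$.*
3. *For a fixed filter, $\operatorname{spr}J\le1-\alpha\mu_-+O(\alpha^2)$ as $\alpha\to0$.*

*Proof.* The condition $R_-\succ0$ is equivalent to $\alpha\kappa<2-\alpha$. If $\Gamma\succeq0$, then $\Omega(I+\Gamma)(I-\Gamma)^{-1}\succeq\Omega$, so $\kappa\le\mu_+-1$. This proves the first two statements.

In (4.2) we have $y^*\Omega y=1-\bar\gamma$ and $y^*Ky=(\mu-1)(1-\bar\gamma)$ for some $\mu\in[\mu_-,\mu_+]$. Multiplying (4.2) by $z(z-1+\alpha)$, we find that every eigenvalue $z\notin\{0,1-\alpha\}$ of $J$ solves
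$$z^2-(1+\beta-c)z+\beta=0,\qquad\beta=(1-\alpha)\bar\gamma,\qquad c=\alpha(1-\bar\gamma)\mu .\tag{4.3}$$
Here $\bar\gamma$ lies between the extreme eigenvalues of $\Gamma$. As $\alpha\to0$, the roots are $\bar\gamma+O(\alpha)$ and $1-\alpha\mu+O(\alpha^2)$, uniformly in $\bar\gamma$ and $\mu$. This proves the third statement. ∎

To first order in $\alpha$, a single filter pass thus loses nothing against exact diagonalization, in line with the iteration counts reported in [1, 2]. The momentum can also be used to obtain a gain.

**Corollary 4.5 (Acceleration).** *Assume (e), and let $T=0$, $s=N$ and $\Omega+K\succ0$. Let $u$ be a polynomial with $|u(\lambda_i)|\le1/9$ for $i\le N$ and $|u(\lambda_j)-1|\le1/9$ for $j>N$. Choose $\alpha=\mu_+^{-1/2}$ and the filter $p=1-\frac{3\alpha}4u$. Then*
$$\operatorname{spr}J\le1-\frac{\mu_-}{3\sqrt{\mu_+}} .$$

*Proof.* For $i\le N<j$, we have $|p(\lambda_i)-1|\le\alpha/12$ and $7\alpha/12\le p(\lambda_i)-p(\lambda_j)\le11\alpha/12$. Hence $\alpha/2\le1-\gamma_{ji}\le\alpha$. In particular, (f) holds. Since $s=N$, we have $\chi=0$, so the same bounds hold for $1-\bar\gamma$.

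In (4.3) we therefore have $0\le\beta\le(1-\alpha/2)^2$ and $0<c\le\alpha^2\mu_+=1$. Nonreal roots have modulus $\sqrt\beta\le1-\alpha/2$.

Real roots $z_-\le z_+$ have a nonnegative sum and a product in $[0,1)$, and they satisfy $(1-z_+)(1-z_-)=c>0$. They thus lie in $[0,1)$, and $z_-\ge z_+z_-=\beta$. Since $1-\beta\le\alpha+(1-\bar\gamma)\le3(1-\bar\gamma)$, we get
$$1-z_+\ge\frac c{1-\beta}\ge\frac{\alpha\mu_-}3 .$$
The nonreal roots and the remaining possible eigenvalues $0$ and $1-\alpha$ obey the stated bound because $\mu_-\le1$. ∎

By Jackson's theorem, $u$ can be chosen of degree $O\big((\lambda_{N_b}-\lambda_1)/(\lambda_{N+1}-\lambda_N)\big)$, independently of $\mu_+$. For a repulsive interaction, that is $K\succeq0$, and for $\mathcal A=\operatorname{diag}$, the exact iteration has rate at best $(\mu_+-1)/(\mu_++1)$. It needs of the order of $\mu_+$ steps per digit, whereas the filtered iteration needs $O(\sqrt{\mu_+})$.

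## 5. Examples

Both examples have $T=0$, $N=1$ and a convex quadratic energy. In both, the ground state is the projector onto the first coordinate vector, and $\rho_*=0$.

### 5.1. Sharpness of the global bound

Let $N_b=2$, $s=1$, $h=\operatorname{diag}(0,g)$, $\mathcal AD=\sqrt2D_{12}$ and $F(\rho)=L\rho^2/2$. Then
$$H(\mathcal AD)=\begin{pmatrix}0&LD_{12}\\ LD_{12}&g\end{pmatrix},$$
so (a) and (b) hold. Let $p_n$ be the polynomial of degree one that takes the values $1$ and $-\gamma$ at the lower and upper eigenvalue of $H_n$. Then (c) holds as well.

At the ground state we have $\Omega=g$, $K=L$ and $\Gamma=-\gamma$. Corollary 4.4 gives
$$\alpha_*=2\Big(1+\frac{(1+\gamma)L}{(1-\gamma)g}\Big)^{-1}<\frac{2(1-\gamma)g}L .$$
By Theorem 4.2, the ground state is unstable for $\alpha_*<\alpha\le1$. For $T=0$ and $\tau=1$, the bound (3.1) is therefore optimal up to a factor of $32$.

### 5.2. Failure of the standard filter

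Let $N_b=3$, $s=2$, $h=\operatorname{diag}(0,1,\ell)$, $\mathcal AD=\sqrt2D_{13}$ and $F(\rho)=\ell\rho^2/4$, with $\ell$ large. On the direction $\Sigma_{31}$ we have $\Omega=\ell$ and $K=\ell/2$, and $K$ vanishes on $\Sigma_{21}$. Hence $\mu_+=3/2$, and the exact iteration converges locally for every $\alpha\in(0,1]$.

Now take the standard filter of any fixed odd degree $m$, with $b=\ell+1$. At the fixed point $a=1$, assumption (f) holds for large $\ell$, and
$$\gamma_{31}=\frac{C_m(-1+2/\ell)}{C_m(1+2/\ell)}=-1+\frac{4m^2}\ell+O(\ell^{-2}).$$
It follows that
$$\alpha_*=\frac{8m^2}{\ell}+O(\ell^{-2}),$$
and for $m=1$ we have exactly $\alpha_*=8/(\ell+4)$.

For any fixed $\alpha$, standard CheFSI is thus unstable once $\ell$ is large enough, although the exact iteration converges and the filter separates the spectrum. By Corollary 4.4, applying the same filter twice restores local convergence for all $\alpha\in(0,1]$.
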